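\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Canonical singularities in characteristic $2$]
{Classification of canonical singularities\\ in codimension two in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify canonical singularities of arbitrary dimension over an
algebraically closed field of characteristic $2$, away from a subset of
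codimension three. Such a singularity is either the product of a rational
double point and a smooth germ, or is given by exactly one equation in an
explicit list without moduli. For threefolds the list consists of Hirokado's
examples and a further infinite series. This finishes the extension of Reid's
description of canonical threefolds to all characteristics. One more series
appears in dimension four, and nothing new appears in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$. When $p=2$, the
hypersurfaces
\[
z^2+wx^2+xy^2z+y^7=0\ \text{ in }\mathbf A^4_k,\qquad
z^2+wx^2+vy^2=0\ \text{ in }\mathbf A^5_k
\]
have canonical singularities along $x=y=z=0$. At no point of this locus are
they the product of a rational double point and a smooth germ. They are the
first members of the two series that have to be added to the known examples in
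order to describe all canonical singularities in codimension two.

For threefolds with $p\ne2$ this description is known. It is due to Reid for
$p=0$. For $p\ge3$ it was obtained by Hirokado, Ito and Saito under a hypothesis
on general hyperplane sections, which Sato and Takagi showed to hold always.

\begin{theorem}[{\cite[(1.14)]{Reid80}, \cite[Theorem~3]{HIS13}, \cite{ST}}]\label{known}
Let $X$ be a quasi-projective threefold with canonical singularities, and let
$p\neq2$. At all but finitely many singular points, $X$ is formally the product
of a rational double point and a smooth curve, or else $p=3$ and $X$ is formally
defined by $z^2+x^3+y^4+wy^3$ or by $z^2+x^3+y^4+x^2y^2+wy^3$.
\end{theorem}

Following \cite{Hi}, we call the exceptions \emph{non-classical}. For $p=2$, six
of them were found in \cite{HIS13}. Hirokado \cite[Theorem~3.1]{Hi} then
constructed infinitely many, resolved them, and determined their general
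hyperplane sections. The classification, which is the stated aim of that work,
was left open there.

We carry it out, in every dimension $d\ge3$ and with no additional hypothesis.
The answer is given by Tables~\ref{tab:D} and~\ref{tab:E}. Our main result,
{\bf Theorem~\ref{main}}, contains the following statement.

\medskip
{\it Let $X$ be a variety with canonical singularities in characteristic $2$.
Outside a closed subset of codimension at least three, every singular point of
$X$ is formally the product of a smooth germ with either a rational double point
or a singularity in Tables~\ref{tab:D} and~\ref{tab:E}. Every entry of the
tables occurs and is non-classical, and no two entries are isomorphic.}
\medskip

\begin{table}[ht]
\caption{Non-classical singularities with a section of type $D$.}\label{tab:D}
\begin{center}
{\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
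\hline
Type & Polynomial & Condition\\
\hline
$\mathbf{D_{2m}^rB_m}$ & $z^2+wx^2+xy^m+xy^{m-r}z$ & $(*)$\\
$\mathbf{D_{2m}^rB_n}$ & $z^2+wx^2+xy^m+xy^{m-r}z+y^{2n+1}$ & $\max(r,\frac m2)\le n<m$, $(*)$\\
$\mathbf{D_{2m+1}^nB_n}$ & $z^2+wx^2+xy^{m-n}z+y^{2n+1}$ & $\frac m2<n<m$\\
$\mathbf{D_{2m}^rB'_n}$ & $z^2+wx^2+xy^m+xy^{m-r}z+vy^{2n}$ & $\max(r,\frac m2)\le n<m$, $(*)$\\
\hline
$\mathbf{D_{2m}^rC_n}$ & $z^2+x^2y+xy^m+xy^{m-r}z+wy^n$ & $\max(3,m,2r)\le n\le 2m-2$\\
$\mathbf{D_{2m+1}^rC_n}$ & $z^2+x^2y+y^mz+xy^{m-r}z+wy^n$ & $\max(m,2r)<n\le 2m-1$\\
\hline
\end{tabular}

\smallskip
Here $m\ge2$ and $0\le r<m$. The term $xy^{m-r}z$ is omitted if $r=0$.\\
$(*)$ means that $r\ge1$ if $m$ is odd. Type $\mathbf{B'}$ requires $d\ge4$.
}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Non-classical singularities with a section of type $E$.}\label{tab:E}
\begin{center}
{\footnotesize
\renewcommand{\arraystretch}{1.25}
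\begin{tabular}{l|l||l|l}
\hline
Type & Polynomial & Type & Polynomial\\
\hline
$\mathbf{E_7^3F_4}$ & $z^2+x^3+xy^3+xyz+wy^4$ & $\mathbf{E_8^3F_4}$ & $z^2+x^3+y^3z+wy^4$\\
$\mathbf{E_7^2F_4}$ & $z^2+x^3+xy^3+y^3z+wy^4$ & $\mathbf{E_8^2F_4}$ & $z^2+x^3+xy^2z+wy^4$\\
$\mathbf{E_7^1F_4}$ & $z^2+x^3+xy^3+wy^4$ & $\mathbf{E_8^1F_4}$ & $z^2+x^3+xy^3z+wy^4$\\
 & & $\mathbf{E_8^0F_4}$ & $z^2+x^3+wy^4$\\
\hline
\end{tabular}
}
\end{center}
\end{table}

The labels extend those of \cite{Hi}. The first symbol is Artin's type
\cite{Artin77} of a general surface section. The second describes the resolution
at the generic point of the singular locus, after Lipman \cite[\S24]{Lipman69};
a prime indicates that the last exceptional conic has no rational point. Up to
the choice of representatives, all the equations are Hirokado's except for
\[
\mathbf{D_{2m+1}^nB_n}\ \text{ with }\ m/2<n\le m-2,
\qquad\text{and}\qquad \mathbf{D_{2m}^rB'_n}.
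\]
The first series consists of threefolds and begins with $\mathbf{D_{11}^3B_3}$,
so the list of \cite{Hi} is not exhaustive even for $d=3$.
Theorems~\ref{known} and~\ref{main} together settle the case of threefolds in all
characteristics. We also obtain a criterion for Reid's product structure
(Corollary~\ref{criterion}), and decide which of the singularities are
$F$-pure (Proposition~\ref{fpure}).

As in \cite{ST}, we work at the generic point of the singular locus, where $X$
has a rational double point with imperfect residue field. The main step,
Theorem~\ref{rdp}, gives normal forms for rational double points over an
arbitrary separably closed field of characteristic $2$. Its division into cases
follows \cite[\S24]{Lipman69}. The coefficients are removed by using the freedom
to move the coefficient field. For other recent work on surface singularities
over non-closed fields, see \cite{LS}, which treats linearly reductive quotients
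over perfect fields, and \cite{KS}, which characterizes strong $F$-regularity
over imperfect fields in terms of the minimal resolution.

\section{Preliminaries}

From now on $p=2$. A normal variety is \emph{canonical} if it is
$\mathbf Q$-Gorenstein and all discrepancies on normal birational models are
non-negative. A \emph{rational double point} is an excellent normal
two-dimensional local ring of multiplicity two with a rational singularity. Its
residue field is arbitrary. We use the following facts.

\begin{proposition}\label{facts}
\begin{itemize}
\item[i)] The local ring of a canonical variety at a point of codimension two is
regular or a rational double point. A rational double point is a hypersurface
singularity {\rm\cite[Proposition~3.9]{ST}}.
\item[ii)] The blow-up of a rational surface singularity at its closed point is
normal and has only rational singularities {\rm\cite[(1.2), (8.1)]{Lipman69}}.
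\end{itemize}
\end{proposition}

Put $\mu_{2m}=xy^m$ and $\mu_{2m+1}=y^mz$. By \cite{Artin77}, the complete rational
double points over $k$ are classified by the following polynomials, which we call
\emph{Artin's polynomials}:
\[
\begin{array}{ll}
A_n: & xy+z^{n+1},\\
D_N^r: & z^2+x^2y+\mu_N+xy^{m-r}z\qquad(m=\lfloor N/2\rfloor\ge2,\ 0\le r<m),\\
E_6^0,E_6^1: & z^2+x^3+y^2z\ \text{ plus }\ 0,\ xyz,\\
E_7^0,\dots,E_7^3: & z^2+x^3+xy^3\ \text{ plus }\ 0,\ x^2yz,\ y^3z,\ xyz,\\
E_8^0,\dots,E_8^4: & z^2+x^3+y^5\ \text{ plus }\ 0,\ xy^3z,\ xy^2z,\ y^3z,\ xyz.
\end{array}
\]
Again the term $xy^{m-r}z$ is omitted if $r=0$.

In this section and the next, $K$ is a separably closed field of characteristic
$2$, and $S=K[[x,y,z]]$ has maximal ideal $\m$. By Hensel's lemma, a monic
polynomial over $S$ or $K[[y]]$ with separable reduction has a root. In particular
units have roots of every odd order.

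\begin{definition}
An element $f\in S$ has the \emph{shape} $F\in\mathbf F_2[x,y,z,w,v]$ if
$uf=F(x',y',z',w,v)$ for a unit $u$, a regular system of parameters $x',y',z'$,
and elements $w,v\in S$ whose residues satisfy $\bar w\notin K^2$ and
$\bar v\notin K^2(\bar w)$. The elements $w,v$ are required only if they occur
in $F$.
\end{definition}

Shapes are preserved by all ring automorphisms of $S$, not just the $K$-linear
ones. The next lemma is Arnold's argument for semi-quasihomogeneous
singularities \cite{Arnold}, with such automorphisms allowed. If $w$ belongs to a
fixed $2$-basis of $K$, we write $\partial_w$ for the corresponding derivation of
$K$, and let it act on the coefficients of polynomials.

\begin{lemma}\label{remove}
Give $x,y,z$ positive integral weights. Let $f\in S$ have initial form $f_0$ of
weight $\delta$. Let $J\subset K[x,y,z]$ be generated by $f_0$ and some of
$\partial_xf_0$, $\partial_yf_0$, $\partial_zf_0$, $\partial_wf_0$, and let
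$\mathcal M$ be a set of monomials spanning $K[x,y,z]/J$. Then there are an
automorphism $\phi$ of $S$ and a unit $u\in1+\m$ such that
\[
u\phi(f)=f_0+\sum\alpha_MM,\qquad\alpha_M\in K,
\]
where the possibly infinite sum runs over the $M\in\mathcal M$ of weight $>\delta$.
\end{lemma}

\begin{proof}
Let $j\ge1$, and suppose that the terms of weight $<\delta+j$ are as required.
Modulo the span of $\mathcal M$, write the part of weight $\delta+j$ as
\begin{equation}\label{part}
h_0f_0+h_x\partial_xf_0+h_y\partial_yf_0+h_z\partial_zf_0+h_w\partial_wf_0
\end{equation}
with homogeneous coefficients. We use only the chosen generators of $J$, and take
all coefficients zero if there is nothing to remove.

Every lifting of a $2$-basis of the residue field of a complete local
$\mathbf F_2$-algebra lies in a unique coefficient field
\cite[Theorem~7.8]{Eisenbud}. Hence there is a section $K\to S$ which sends $w$
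to $w+h_w$ and fixes the rest of the $2$-basis. By uniqueness it agrees with
$\alpha\mapsto\alpha+h_w\partial_w\alpha$ modulo terms of weight $>j$. Extend it
to an automorphism of $S$ by $x\mapsto x+h_x$, $y\mapsto y+h_y$,
$z\mapsto z+h_z$. Applying this automorphism and multiplying by $1+h_0$ adds
\eqref{part} to $f$, modulo terms of weight $>\delta+j$. The automorphism differs
from the identity by an operator raising weights by at least $j$, so the process
converges.
\end{proof}

\begin{lemma}\label{scale}
Let $A$ be a complete local ring with residue field $K$, let $x,y,z\in A$, and let
$u_i\in A$ be units. Let $M_i$ be monomials whose exponent vectors are linearly
independent modulo $2$. Then there are units $\lambda_1,\lambda_2,\lambda_3$ such
that, with $x=\lambda_1x'$, $y=\lambda_2y'$, $z=\lambda_3z'$,
\[
\lambda_3^{-2}\Bigl(z^2+\sum u_iM_i(x,y,z)\Bigr)=z'^2+\sum M_i(x',y',z').
\]
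This operation multiplies the coefficient of an additional term $x^2$ or $y^{2n}$
by the square of a unit. If $u_1=1$ and $M_1=x^2y$, the same holds for every $y^n$.
\end{lemma}

\begin{proof}
Subtract $(0,0,2)$ from the exponent vectors. The resulting integer matrix has an
odd maximal minor, and units have roots of odd order. Hence the $\lambda_i$ exist.
If $u_1=1$ and $M_1=x^2y$, then $\lambda_2=(\lambda_3/\lambda_1)^2$.
\end{proof}

We call this operation \emph{scaling}. We apply it only to subsets of
\begin{gather*}
\{xy^m,\,xy^sz,\,y^{2n+1}\},\qquad\{x^2y,\,\mu_N,\,xy^sz\},\qquad\{x^3,\,y^2z,\,xyz\},\\
\{x^3,\,xy^3,\,x^iy^jz\},\qquad\{x^3,\,y^5,\,x^iy^jz\},
\end{gather*}
all of which satisfy the hypothesis. If $z^2$ has a coefficient in $1+\m$, we first
divide by it. The last two assertions of the lemma ensure that the conditions on
$\bar w,\bar v$ are preserved. After a change of parameters we usually drop the primes.

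\section{Normal forms}

\begin{theorem}\label{rdp}
Let $K$ be a separably closed field of characteristic $2$. If $K[[x,y,z]]/(f)$ is a
rational double point, then $f$ has the shape of one of Artin's polynomials or of a
polynomial in Tables~\ref{tab:D} and~\ref{tab:E}.
\end{theorem}

We need two lemmas. The first treats types $B$, $C$ and $D$ together, as conics
over $V=K[[y]]$. Let $\nu$ be the valuation of $V$. An exponent or index equal to
$\infty$ means that the corresponding term is absent.

\begin{lemma}\label{conic}
Let $\pi$ be either $y$ or an element of $K\setminus K^2$, and put
$\epsilon=\nu(\pi)$. Let
\[
f=z^2+\pi x^2+axz+bx+cz+e,\qquad a,b,c,e\in V,
\]
with $s=\nu(a)\ge1$, $\nu(b),\nu(c)\ge2$ and $\nu(e)\ge2+\epsilon$. Put
$\Delta=a^2e+b^2+abc+\pi c^2$.
\begin{itemize}
\item[i)] If $\epsilon=0$, then $f$ has the shape $z^2+wx^2+xy^m+xy^sz+e'$. Here
$2\le m\le\infty$, and $e'$ is $0$, or is $y^{2n+1}$ or $vy^{2n}$ with $1\le n<m$.
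\item[ii)] If $\epsilon=1$, then $f$ has the shape $z^2+x^2y+\mu_N+xy^sz+e'$. Here
$4\le N\le\infty$, and either $e'=0$ and $N=\nu(\Delta)$, or $e'=wy^n$ with
$3\le n\le N-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Q(x,z)=z^2+axz+\pi x^2$ and $N=\min(2\nu(b),2\nu(c)+\epsilon)$. The
assumptions on $\pi$ and $a$ give
\begin{equation}\label{norm}
\nu(Q(\xi,\zeta))=\min(2\nu(\xi)+\epsilon,\,2\nu(\zeta))\qquad(\xi,\zeta\in V).
\end{equation}
Translating $(x,z)$ by $(\xi,\zeta)\in yV\times yV$ replaces $(b,c,e)$ by
\[
(b+a\zeta,\ c+a\xi,\ e+Q(\xi,\zeta)+b\xi+c\zeta).
\]
It preserves the hypotheses, the form $Q$, and $\Delta=a^2e+Q(c,b)$.

Suppose that $e\ne0$ and $\nu(e)\ge N-\epsilon$. If $N=2\nu(b)$, translate by
$(b\tau/\pi,0)$, where $\tau^2+\tau=\pi e/b^2$. Otherwise translate by $(0,c\tau)$,
where $\tau^2+\tau=e/c^2$. In both cases $e$ becomes $0$.

Suppose that $\nu(e)<N-\epsilon$ and that $\nu(e+Q(\xi,\zeta))>\nu(e)$ for some
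$\xi,\zeta\in V$. By \eqref{norm}, we have $\xi,\zeta\in yV$ and
\[
\nu(b\xi+c\zeta)\ge(N+\nu(e)-\epsilon)/2>\nu(e).
\]
So translating by $(\xi,\zeta)$ increases $\nu(e)$. If this can be repeated
indefinitely, the translations converge by \eqref{norm}, and $e=0$ in the limit.
We may therefore assume that either $e=0$, in which case $N=\nu(\Delta)$, or
\begin{equation}\label{stuck}
\nu(e)<N-\epsilon,\qquad \nu(e+Q(\xi,\zeta))\le\nu(e)\ \text{ for all }\xi,\zeta\in V.
\end{equation}

If $N<\infty$, we next make $bx+cz$ a multiple of one variable. When $N=2\nu(b)$,
put $x'=x+(c/b)z$. Otherwise put $z'=z+(b/c)x$, and then exchange $x$ and $z'$ if
$\epsilon=0$. By \eqref{norm}, the new coefficients of $z^2$ and $x^2$ have
valuations $0$ and $\epsilon$, while that of $xz$ is still $a$. Divide by the
coefficient of $z^2$. These operations preserve \eqref{stuck}.

If $\epsilon=0$, then $Q$ is anisotropic modulo $y$, so the new coefficient $w$ of
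$x^2$ has non-square residue. If $e=vy^{2n}$ with $v$ a unit, then \eqref{stuck}
gives $\bar v\notin K^2+K^2\bar w=K^2(\bar w)$. If $\epsilon=1$, take the
coefficient of $x^2$ as the new $y$. If $e=wy^n$ with $w$ a unit, then
\eqref{stuck} gives $\bar w\notin K^2$, whatever the parity of $n$. Scaling now
gives the stated shapes, and \eqref{stuck} gives the bounds on $n$.
\end{proof}

\begin{lemma}\label{typeE}
Let $f\in S$ have initial form $f_0$ for the indicated weights of $x,y,z$.
\begin{itemize}
\item[i)] If $f_0=z^2+x^3+xy^3$ for $(6,4,9)$, then $f$ has a shape $E_7^r$.
\item[ii)] If $f_0=z^2+x^3+y^5$ for $(10,6,15)$, then $f$ has a shape $E_8^r$.
\item[iii)] If $f_0=z^2+x^3+wy^4$ for $(4,3,6)$, with $w\in K\setminus K^2$, then
$f$ has a shape in Table~\ref{tab:E}.
\end{itemize}
In {\rm i)} and {\rm ii)} we can take $r=0$ if $f$ has no term of odd weight.
Suppose instead that its part of lowest odd weight is a non-zero multiple of $M$.
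In {\rm i)} we can take $r=3,2,1$ for $M=xyz,\,y^3z,\,y^4z$, respectively. In
{\rm ii)} we can take $r=4,3,2,1$ for $M=xyz,\,y^3z,\,xy^2z,\,xy^3z$, respectively.
\end{lemma}

\begin{proof}
i) Lemma~\ref{remove} with $J=(z^2,x^2+y^3,xy^2)$ reduces $f$ to
\begin{equation}\label{e7}
z^2+x^3+xy^3+\alpha xyz+gx^2z,\qquad\alpha\in K,\quad g\in K+Ky.
\end{equation}
If $\alpha\ne0$, put $h=g/\alpha$ and $y'=y+hx$. Then
$f=z^2+ux^3+xy'^3+\alpha xy'z+hx^2y'^2$ with $u$ a unit. The last term is removed
by $z'=z+\sigma xy'$, where $\sigma^2+\alpha\sigma=h$. Scaling gives $E_7^3$.
If $\alpha=0$ and $g$ is a unit, put $x'=x+gz$. Then
$f=(1+g^2x')z^2+x'^3+x'y^3+gy^3z$, which scales to $E_7^2$. In the remaining cases
scaling gives $E_7^1$ or $E_7^0$, according as $g\ne0$ or $g=0$.

ii), iii) Put $\pi=y$ in ii) and $\pi=w$ in iii). In both cases we can take
$J=(z^2,x^2,y^4)$, using $\partial_w$ in iii). This reduces $f$ to
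\begin{equation}\label{e8}
z^2+x^3+\pi y^4+\alpha xyz+\beta xy^3+\gamma y^3z+gxy^2z,
\end{equation}
where $\alpha,\beta,\gamma\in K$ and $g\in K+Ky$, and $\beta=0$ in ii).

Suppose $\alpha\ne0$. Put $a=\alpha y+gy^2$, $\xi=\gamma y^3/a$ and
$\zeta=(\beta y^3+\xi^2)/a$, and choose $\sigma\in yV$ with $\sigma^2+a\sigma=\xi$.
Substituting $x+\xi$ for $x$, and then $z+\sigma x+\zeta$ for $z$, gives
\[
z^2+x^3+axz+(\pi y^4+\zeta^2+a\xi\zeta).
\]
In ii) the bracket is $y^5$ modulo $y^6$, and scaling gives $E_8^4$. In iii) it is
$w'y^4$ with $\bar w'\in w+K^2$. Scaling, followed by $z'=z+y^2$, gives
$\mathbf{E_7^3F_4}$.

Suppose $\alpha=0$ and $\beta\ne0$. With $y'=y+gz/\beta$ we have
\[
f\equiv z^2+x^3+wy'^4+\beta xy'^3+\gamma y'^3z\pmod{z^2\m}.
\]
Scaling gives $\mathbf{E_7^2F_4}$ or $\mathbf{E_7^1F_4}$.

Suppose $\alpha=\beta=0$ and $\gamma\ne0$. Put $h=g/\gamma$ and $y'=y+hx$. Then
\[
f=z^2+ux^3+\gamma h^2x^2y'z+\gamma y'^3z+\pi y'^4,\qquad u=1+\pi h^4x.
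\]
With $x'=x+\gamma h^2y'z/u$ this is $z^2+ux'^3+\gamma y'^3z+\pi y'^4$ modulo
$z^2\m$. In iii) scaling gives $\mathbf{E_8^3F_4}$. In ii) we have
$\pi=(\text{unit})\,y'+hx'$. Dividing by a unit and rescaling $x'$, we reach
\[
z^2+x^3+u_1y^3z+u_2y^5+h_1xy^4
\]
with units $u_1,u_2$ and $h_1\in S$. Choose $\sigma\in S$ with
$\sigma^4+u_1\sigma=h_1$, and put $x=x'+\sigma^2y^2$, $z=z'+\sigma x'y$. This
removes the last term and changes $u_2$ by a multiple of $y$. Scaling gives $E_8^3$.

Finally suppose $\alpha=\beta=\gamma=0$. Scaling gives $E_8^r$ in ii) and
$\mathbf{E_8^rF_4}$ in iii), with $r=2,1,0$ according as $\nu(g)=0,1,\infty$.

It remains to prove the last assertions. In i) and ii) the weight of $f_0$ is even.
In the proof of Lemma~\ref{remove}, the steps with $j$ even preserve the parity of
weights, and so do not alter the part of lowest odd weight. The steps with $j$ odd
are trivial until that part is reached. Its class modulo $J$, if non-zero, is
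therefore the first non-zero term after $f_0$ in \eqref{e7} or \eqref{e8}. If $f$
has no term of odd weight, only $f_0$ remains. Since $y^3z\equiv x^2z$ and
$y^4z\equiv x^2yz$ modulo $J$ in i), the assertions follow from the cases above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rdp}]
Let $q$ be the quadratic part of $f$. If its polar form is non-zero, we may assume
$q=xy+\gamma z^2$. By Lemma~\ref{remove} we may take $f=xy+h(z)$, and $h\neq0$ by
normality. Writing $h=uz^{n+1}$ with $u$ a unit and putting $x'=x/u$ gives $A_n$.

Otherwise $q$ is diagonal. After a linear change and division by a constant, it is
$z^2$, $z^2+wx^2$ or $z^2+wx^2+vy^2$, where $w\notin K^2$ and $v\notin K^2(w)$.

\smallskip
\emph{Case 1: $q\ne z^2$.}
The monomials
\begin{equation}\label{basis}
y^j,\quad xy^j,\quad y^jz,\quad xy^jz\qquad(j\ge0)
\end{equation}
span the quotient by $J=(q,\partial_wq)$. By Lemmas~\ref{remove} and~\ref{conic} we
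may assume
\[
f=z^2+wx^2+xy^m+xy^sz+e'.
\]
We have to bring the exponents into the ranges of Table~\ref{tab:D}. If $e'=0$,
then $m<\infty$ by normality.

Let $e'=vy^{2n}$. A term $xy^m$ can be deleted or inserted if $m\ge2n$, by putting
$v'=v+xy^{m-2n}$. The same holds if $m\ge n+s$, by putting $z'=z+y^{m-s}$ and
$v'=v+y^{2(m-s-n)}$. So we may assume $n<m\le\min(2n,n+s)$.

Let $e'=y^{2n+1}$. If $2n\le m<\infty$, put $y'=y+xy^{m-2n}$. Modulo $x^2\m$ we have
$y^{2n+1}+xy^m\equiv y'^{2n+1}$ and $xy^sz\equiv xy'^sz$. The error is absorbed in
$w$, so $xy^m$ can be deleted. Likewise $xy^{2n}$ can be inserted. If
$n+s<m<\infty$, then $z'=z+y^{m-s}$ deletes $xy^m$ and multiplies $y^{2n+1}$ by a
unit, which scaling removes. Thus we may assume either that $m=\infty$ and $s<n$,
which is the type $\mathbf{D_{2(n+s)+1}^nB_n}$, or that $n<m\le\min(2n,n+s)$.

In all remaining cases $m$ is finite. If $s<m$, put $r=m-s$; the polynomial is then
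in Table~\ref{tab:D}. If $s\ge m$, then $xy^m+xy^sz$ is a unit times $xy^m$, and
scaling deletes $xy^sz$. For $m$ even this gives an entry with $r=0$. For $m$ odd,
put $y'=y+z$. Then
\[
xy^m\equiv xy'^m+xy'^{m-1}z\pmod{z^2\m}.
\]
If $e'\ne0$, then $2n>m\ge3$, and modulo $z^2\m$ we have $vy^{2n}\equiv vy'^{2n}$
and $y^{2n+1}\equiv y'^{2n+1}+y'^{2n}z$. The term $y'^{2n}z$, when present, is
removed by $x'=x+y'^{2n-m}z$, with an error in $z^2\m$. Scaling gives an entry with
$r=1$.

\smallskip
From now on $q=z^2$. For the weights $(2,2,3)$, the initial form of $f$ is
$f_0=z^2+G(x,y)$ with $G$ a cubic form. We note that
\begin{equation}\label{forbidden}
f\notin(z,x^2,xy,y^2)^2.
\end{equation}
Otherwise $f/y^2\in(y,z')^2$ in the chart $x=x'y$, $z=z'y$ of the blow-up, contrary
to Proposition~\ref{facts}~ii). Hence $G\ne0$.

\smallskip
\emph{Case 2: $G$ has a simple root over $\bar K$.}
This root is separable, hence rational, so we may assume
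$G=x^2y+\beta xy^2+\gamma y^3$. The monomials \eqref{basis} span the quotient by
$(f_0,\partial_yf_0)$. By Lemmas~\ref{remove} and~\ref{conic} we may assume
\[
f=z^2+x^2y+\mu_N+xy^sz+e'.
\]
If $e'=0$, then $N<\infty$ by normality. Let $e'=wy^n$, and write
$m=\lfloor N/2\rfloor$. If $N\ge2n$, a term $\mu_N$ can be deleted or inserted by
changing $w$. The same holds if $N\ge n+2s$: put $z'=z+y^{m-s}$ for $N$ even, or
$x'=x+y^{m-s}$ for $N$ odd, and put $w'=w+y^{N-2s-n}$. So we may assume
\begin{equation}\label{rangeC}
n\ge3,\qquad n+2\le N\le\min(2n,\,n+2s).
\end{equation}
For either value of $e'$, put $r=\max(0,m-s)$. If $s\ge m$, then $\mu_N+xy^sz$ is a
unit times $\mu_N$, and scaling deletes $xy^sz$. We obtain $D_N^r$ or
$\mathbf{D_N^rC_n}$, and \eqref{rangeC} gives the conditions in Table~\ref{tab:D}.

\smallskip
\emph{Case 3: $G$ has a triple root.}
This root is rational as $p=2$, so we may assume $G=x^3$. For the weights $(4,3,6)$
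the initial form is $z^2+x^3+\alpha y^2z+\beta y^4$. If $\alpha=0$ and
$\beta\notin K^2$, then Lemma~\ref{typeE}~iii) applies. Otherwise a change
$z'=z+\lambda y^2$ makes $\beta=0$. If $\alpha\ne0$, then Lemma~\ref{remove} with
$J=(x^2,y^2,z^2)$ leaves only a multiple of $xyz$, and scaling gives $E_6^0$ or
$E_6^1$.

Let $\alpha=\beta=0$. If $xy^3$ occurs in $f$, then Lemma~\ref{typeE}~i) applies
after rescaling $y$. If $xy^3$ does not occur but $y^5$ does, then
Lemma~\ref{typeE}~ii) applies in the same way. If neither occurs, all terms of $f$
have weight $\ge6$ for the weights $(2,1,3)$. Then $f/y^2$ violates
\eqref{forbidden} at the origin of the chart $x=x'y$, $z=z'y$. This is impossible,
since that point is a rational double point by Proposition~\ref{facts}~ii).
\end{proof}

\section{Classification}

Fix $d\ge3$. Let $x,y,z,t_1,\dots,t_{d-2}$ be coordinates on $\mathbf A^{d+1}_k$,
and write $w=t_1$ and, if $d\ge4$, $v=t_2$. For a polynomial $F$ in these variables,
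put
\[
X_F=\{F=0\},\qquad\cO_F=k[[x,y,z,t_1,\dots,t_{d-2}]]/(F),\qquad L=\{x=y=z=0\}.
\]
The products of a rational double point and a smooth germ are the rings $\cO_F$
with $F$ one of Artin's polynomials. We call these \emph{classical}. For $F$ in the
tables, let $X_F^\circ$ be all of $X_F$ in type $\mathbf B$, the open set $v\ne1$ in
type $\mathbf{B'}$, and the open set $w\ne1$ in types $\mathbf C$ and $\mathbf{F_4}$.

A $d$-dimensional complete local $k$-algebra $(\cO,\mathfrak n)$ has
\emph{general section of type $T$} if $\cO/(h_1,\dots,h_{d-2})$ is a rational double
point of type $T$ whenever the class of $(h_i)$ lies in a suitable dense open subset
of $(\mathfrak n/\mathfrak n^2)^{d-2}$. This type is an invariant of $\cO$.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $2$, and let $d\ge3$.
\begin{itemize}
\item[i)] Let $X$ be a canonical variety of dimension $d$ over $k$. There is a closed
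subset $Z\subset X$ of codimension at least three with the following property. At
every closed point $P\in\Sing X\setminus Z$ we have $\hat\cO_{X,P}\cong\cO_F$, where
$F$ is one of Artin's polynomials or an entry of Tables~\ref{tab:D} and~\ref{tab:E}.
The polynomial $F$ depends only on the irreducible component of $\Sing X$
containing $P$.
\end{itemize}
Conversely, let $F$ be an entry of the tables.
\begin{itemize}
\item[ii)] The singular locus of $X_F$ is $L$. At every closed point of
$L\cap X_F^\circ$ the complete local ring is isomorphic to $\cO_F$.
\item[iii)] Repeatedly blowing up the reduced singular locus gives a crepant
resolution of $X_F^\circ$. In particular $X_F^\circ$ is canonical.
\item[iv)] The general section of $\cO_F$ has the type given by the first symbol of
its label.
\item[v)] The $k$-algebra $\cO_F$ is not classical, and is not isomorphic to
$\cO_{F'}$ for any other entry $F'$.
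\end{itemize}
\end{theorem}

For iv) we need a way to read off Artin's type from an equation.

\begin{lemma}\label{recognize}
Let $f\in k[[x,y,z]]$ satisfy
\[
f\equiv z^2+x^2y+axz+bx+cz+e\pmod{z^2\m+x^2\m^2}
\]
with $a,b,c,e\in yk[[y]]$. Let $N\ge4$ and $m=\lfloor N/2\rfloor$. Suppose that
$\nu(e)>m$, that $a^2e$, $b^2$ and $yc^2$ have order at least $N$, and that their
sum has order $N$. Then $f$ is of type $D_N^r$ with $r=\max(0,m-\nu(a))$.
\end{lemma}

\begin{proof}
Note that $\nu(b),\nu(c)\ge m$. Apply Lemma~\ref{remove} as in Case~2 above, with
weights $(2,2,3)$ and $J=(f_0,\partial_yf_0)$. There is nothing to remove in weight
$7$. So $\phi$ fixes $x,z$, and $\phi(y)\equiv y$ modulo $\m^2$. Modulo $(x^2,z^2)$
we thus have $\phi(y)\equiv u'y+\kappa xz$ with $u'\in1+\m$ and $\kappa\in k$.
Consequently the new coefficients satisfy
\[
\tilde a\equiv u_1a\pmod{y^m},\qquad
\tilde b\equiv u_2b,\quad\tilde c\equiv u_3c\pmod{y^{m+1}},\qquad\tilde e=u_4e,
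\]
with $u_i\in1+yk[[y]]$. They satisfy the same hypotheses and give the same $r$.
Since $\nu(\tilde a\tilde b\tilde c)>N$, the invariant $\Delta$ of the new equation
has order $N$. Now apply Lemma~\ref{conic}~ii), in which $e'=0$ because $k$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
i) Let $\eta$ be the generic point of a component $C$ of $\Sing X$ of codimension
two. Let $A$ be the strict henselization of $\cO_{X,\eta}$. Its residue field $K$ is
a separable closure of $k(C)$, so $[K:K^2]=2^{d-2}$. By Proposition~\ref{facts}~i),
$\cO_{X,\eta}$ is a rational double point. So is $\hat A$, by base change of a
resolution along the regular homomorphism $\cO_{X,\eta}\to\hat A$.

Theorem~\ref{rdp} gives a polynomial $F$ as in the statement and a solution of
$F(x,y,z,w,v)=0$ in $\hat A$. Here $x,y,z$ generate the maximal ideal, and those of
$w,v$ that occur have $2$-independent residues. In particular type $\mathbf{B'}$
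arises only if $d\ge4$. The ring $A$ is the henselization of a local ring of a
scheme of finite type over $K$. By Artin approximation
\cite[Theorem~1.10]{Artin69}, there is a solution in $A$ with the same properties.
Complete $w,v$ to elements $t_1,\dots,t_{d-2}\in A$ whose residues form a $2$-basis
of $K$, hence a separating transcendence basis over $k$.

These elements are defined on an \'etale neighbourhood $(U,\eta')$ of $(X,\eta)$.
They give a morphism $U\to X_F$ which sends $\eta'$ to the generic point of $L$ and
is unramified at $\eta'$. The induced map of strict henselizations is a surjection
from a two-dimensional normal domain onto $A$. (For the entries of the tables,
normality follows from the first assertion of ii).) It is therefore an isomorphism,
and $U\to X_F$ is \'etale at $\eta'$.

Shrink $U$ so that this morphism is \'etale and sends $\Sing U$ into $L$, and into
$X_F^\circ$ if $F$ is in the tables. Assume also that the image of $U$ in $X$ meets
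no other component of $\Sing X$. By ii), or by translation in the classical case,
$\hat\cO_{X,P}\cong\cO_F$ at all closed points of $C$ in this image. Let $Z$ be the
complement in $\Sing X$ of these images, as $C$ varies.

\smallskip
ii) The Jacobian criterion gives $\Sing X_F=L$; one starts from the fact that
$\partial F/\partial w$ is $x^2$ or a power of $y$. Write $xy^sz$ for the term of
this form in Table~\ref{tab:D}. If $r=0$, the terms involving $s$ in the formulas
below are to be omitted.

In types $\mathbf B$ and $\mathbf{B'}$, the automorphisms
$(z,w)\mapsto(z+\lambda x,\,w+\lambda^2+\lambda y^s)$, $\lambda\in k$, preserve $F$
and translate $w$ along $L$. It remains to show that $\cO_F$ is unchanged when we
add a constant $\lambda^2\ne1$ to $v$ in type $\mathbf{B'}$, or to $w$ in types
$\mathbf C$ and $\mathbf{F_4}$. We use scaling in $k[[x,y,z,t_1,\dots,t_{d-2}]]$,
which only multiplies the coordinates $w,v$ by units.

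In type $\mathbf{B'}$, substituting $z+\lambda y^n$ for $z$ cancels
$\lambda^2y^{2n}$. It multiplies $xy^m$ by the unit $1+\lambda y^{n+s-m}$, which
scaling removes.

In type $\mathbf{F_4}$, substitute $z+\lambda y^2$ for $z$. For $\mathbf{E_7^3F_4}$
this multiplies $xy^3$ by $1+\lambda$, which scaling removes. For the other entries
the new terms lie in $y^4(x,y)$ and are absorbed in $w$.

In type $\mathbf{D_N^rC_n}$, substitute $z+\lambda y^{n/2}$ for $z$ if $n$ is even,
and $x+\lambda y^{(n-1)/2}$ for $x$ if $n$ is odd. This cancels $\lambda^2y^n$. Up
to a multiple of $y^{n+1}$, which is absorbed in $w$, it replaces $\mu_N$ by
$\mu_N+\lambda\mu_{n+2s}$, where $n+2s\ge N$. If $n\equiv N$ modulo $2$, this is a
unit times $\mu_N$. Otherwise it is $y^m(x+\lambda y^jz)$ with $j\ge0$, or
$y^m(z+\lambda y^jx)$ with $j\ge1$, for $N$ even or odd respectively. Take the
bracket as the new $x$ or $z$. This only multiplies $z^2$ or $x^2y$ by a unit, and
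scaling finishes the proof.

\smallskip
iii) Let $R$ be the local ring of $X_F$, or of $\Spec\cO_F$, at the prime
$\p=(x,y,z)$, and let $\kappa$ be its residue field. The $t_i$ form a $2$-basis of
$\kappa$. We resolve $R$ by blowing up closed points. Such a blow-up is regular
wherever the projectivized tangent cone is regular.

\emph{Types $\mathbf{B_n}$, $\mathbf{B'_n}$.} The conic $z^2+wx^2=0$ is integral,
and regular outside $(0:1:0)$. So only the origin of the chart $x=x'y$, $z=z'y$
has to be examined. There the terms $xy^m$, $xy^sz$, $y^{2n+1}$, $vy^{2n}$ become
$xy^{m-1}$, $xy^sz$, $y^{2n-1}$, $vy^{2n-2}$. After $n-1$ blow-ups the tangent cone is
\[
z^2+wx^2+xy,\qquad z^2+wx^2\qquad\text{or}\qquad z^2+wx^2+vy^2.
\]
The first and third conics are regular. In the second case the next blow-up
produces a linear term $y$. Thus exactly $n$ blow-ups are needed. The last conic
has a $\kappa$-point in type $\mathbf B$, and none in type $\mathbf{B'}$.

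The same computation shows that a double point
\begin{equation}\label{chain}
z^2+wy^2+x^jy+h,\qquad h\in(x,y,z)(y,z)^2,
\end{equation}
is resolved by $j$ blow-ups, each of which creates one exceptional curve.

\emph{Type $\mathbf{D_N^rC_n}$.} The reduced exceptional curve is a line. At the
origin of the chart $y=y'x$, $z=z'x$, the tangent cone is the smooth conic
$z'^2+xy'$. In the chart $x=x'y$, $z=z'y$, we get the same equation with $(N,n)$
replaced by $(N-2,n-2)$ and with $xy^sz$ unchanged. If $n\ge4$, it is $x'^2y$ modulo
$(y,z')^2$, so the origin is its only singular point. If $n=4$, this point is
\eqref{chain} with $j=2$. If $n=3$, the equation is $z'^2+y(x'^2+w+h)$ with
$h\in(y,z')$. Its only singular point has residue field $\kappa(\sqrt w)$ and a
smooth conic as tangent cone. Only $N\ge n+2$ has been used, so by induction the
resolution has exactly $n$ exceptional curves.

\emph{Type $\mathbf{F_4}$.} The first blow-up has one singular point, the origin of
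the chart $x=x'y$, $z=z'y$. It is \eqref{chain} with $j=3$.

All centres are double points of surfaces in regular three-dimensional schemes, so
these resolutions are crepant. Hence iii) holds over a neighbourhood of the generic
point of $L$. By ii) and \cite[Corollary~2.6]{Artin69}, any two closed points of
$L\cap X_F^\circ$ have a common \'etale neighbourhood. Blowing up the reduced singular
locus commutes with \'etale maps, so iii) holds over all of $X_F^\circ$.

\smallskip
iv) A general section is obtained by substituting for $w,v$ elements of
$\m\subset k[[x,y,z]]$ with general linear parts and arbitrary higher terms. Let $f$
be the resulting series. For the entries of Table~\ref{tab:D} with $r=0$ we put
$s=m$ in the estimates below.

\emph{Type $\mathbf{D_N^rC_n}$.} Write $w\equiv w_0+w_1x+w_2z+w_3xz$ modulo
$(x^2,z^2)$, with $w_i\in k[[y]]$. In the notation of Lemma~\ref{recognize},
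\[
\min(\nu(a),m)=s,\qquad bx+cz=\mu_N+y^n(w_1x+w_2z),\qquad\nu(e)>n\ge m.
\]
Since $N\le2n$ and $w_1(0)\ne1$, the series $b^2+yc^2$ has order $N$. Also
$\nu(a^2e)>n+2s\ge N$. So the type is $D_N^r$.

\emph{Types $\mathbf B$, $\mathbf{B'}$ with $m\ge3$.} Here $n\ge2$. Write the last
term of $F$ as $vy^{2n}$ in all cases, allowing $v=y$ and $v=0$. Let $t$ be the
linear part of $w$, and use $x,t,z$ as coordinates. If $s=1$, we add to $t$ a
multiple of $z$ so as to absorb the term $x^2z$ coming from $xyz$. Then
$y=\lambda t+\xi x+\theta z$ with $\lambda,\xi,\theta$ general, and $f$ has the form
required in Lemma~\ref{recognize}, with $t$ in place of $y$. Put $T=\lambda t$.
Modulo $(x^2,z^2)$,
\[
xy^m\equiv T^mx+m\theta T^{m-1}xz,\qquad xy^sz\equiv T^sxz,\qquad
vy^{2n}\equiv vT^{2n}.
\]

For the entries with first symbol $\mathbf{D_{2m}^r}$ we get
\[
\nu(b)=m,\qquad\nu(c)\ge2n\ge m,\qquad\nu(e)>2n,\qquad\min(\nu(a),m)=s.
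\]
When $m=2n$, the first equality holds because the coefficient of $x$ in $v$ is not
$1$. When $m$ is odd, the last one holds because $s\le m-1$ and $\theta\ne1$. As
$\nu(a^2e)>2(n+s)\ge2m$, the type is $D_{2m}^r$.

For $\mathbf{D_{2m+1}^nB_n}$ we get $\nu(a)=m-n$, $\nu(e)=2n+1>m$ and
$\nu(b),\nu(c)\ge2n$. Thus $\nu(a^2e)=2m+1<4n$, and the type is $D_{2m+1}^n$.

\emph{Types $\mathbf B$, $\mathbf{B'}$ with $m=2$.} The cubic part of $f(x,y,0)$ is
$c_0x^3+c_1x^2y+c_2xy^2+c_3y^3$ with $c_2\ne0$ and $c_0,c_1$ general. Its
discriminant $(c_0c_3+c_1c_2)^2$ is non-zero, so a linear change of $x,y$ makes it
$x^2y+xy^2$. The coefficient of $xyz$ is non-zero exactly when $r=1$, and the change
multiplies it by a determinant. Lemma~\ref{remove} with weights $(2,2,3)$ and
$J=(x^2,y^2,z^2)$ keeps this coefficient and removes all other higher terms. The
type is $D_4^r$.

\emph{Type $\mathbf{F_4}$.} For $\mathbf{E_7^rF_4}$ apply Lemma~\ref{typeE}~i). The
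part of lowest odd weight is a non-zero multiple of $xyz$, $y^3z$, $y^4z$ for
$r=3,2,1$. For $\mathbf{E_8^rF_4}$ use the coordinates $x$, $t=w$, $z$ with weights
$(10,6,15)$. The initial form of $y$ is a multiple of $t$, and $wy^4=ty^4$ has no
term of odd weight. So the part of lowest odd weight is a non-zero multiple of
$t^3z$, $xt^2z$, $xt^3z$ for $r=3,2,1$, and is absent for $r=0$. After rescaling $t$,
apply Lemma~\ref{typeE}~ii).

\smallskip
v) The ring $R=(\cO_F)_\p$ is determined by $\cO_F$, since $V(\p)$ is the singular
locus. Its resolution in iii) is crepant, hence minimal. In every case it contains
an exceptional curve that is not geometrically reduced over $\kappa$. This curve
comes from a tangent cone $z^2+wx^2$, $z^2+wy^2$ or $z^2+wx^2+vy^2$, or from a centre
with residue field $\kappa(\sqrt w)$. For a classical ring the minimal resolution of
$R$ is obtained by base change from that of a rational double point over $k$, so all
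its exceptional curves are $\mathbf P^1_\kappa$. Thus $\cO_F$ is not classical.

By iv), $\cO_F$ determines the first symbol of its label. This distinguishes each
entry of Table~\ref{tab:E} from all other entries. Within Table~\ref{tab:D}, the
tangent cone of $R$ is reduced in types $\mathbf B$ and $\mathbf{B'}$, and non-reduced
in type $\mathbf C$. By iii), the last conic separates $\mathbf B$ from
$\mathbf{B'}$, and the index of the second symbol is the number of exceptional
curves. So $\cO_F$ determines the whole label, and hence $F$.
\end{proof}

\begin{corollary}\label{criterion}
Let $X$ be a canonical variety over $k$, and let $C$ be a component of $\Sing X$ of
codimension two, with generic point $\eta$. Then $X$ is classical at the general
point of $C$ if and only if all exceptional curves of the minimal resolution of
$\Spec\cO_{X,\eta}$ are geometrically reduced over $k(C)$. This is always the case
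if the general section at a general point of $C$ has type $A_n$, $E_6^0$, $E_6^1$,
$E_7^0$ or $E_8^4$. Every other type is the general section of a non-classical
threefold singularity.
\end{corollary}

\begin{proof}
The condition on exceptional curves is \'etale local, so the first assertion follows
from the proofs of i) and v). The others are read off from the tables, which contain
$\mathbf{D_4^rB_2}$ and $\mathbf{D_N^rC_{N-2}}$ for all $N\ge5$ and all $r$.
\end{proof}

\begin{remarks}
i) At most two of the $t_i$ occur in any equation. So in codimension two, every
canonical singularity in characteristic $2$ is the product of a smooth germ and a
singularity of dimension at most four.

ii) One cannot replace $X_F^\circ$ by $X_F$ in Theorem~\ref{main}~ii). For example,
substituting $z+y^2$ for $z$ turns $\mathbf{E_7^3F_4}$ into $z^2+x^3+xyz+(w+1)y^4$.
By the last argument in the proof of iv), the general section at $w=1$ has type
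$E_8^4$, whereas it has type $E_7^3$ elsewhere on $L$. Thus the assertion in
\cite[Theorem~3.1~ii)]{Hi}, that all points of the singular line have isomorphic
completions, requires the exclusion of one point for some of the equations.
\end{remarks}

\section{On rationality}

Hirokado \cite[\S4]{Hi} showed that his examples are rational but not $F$-rational,
and determined which are $F$-pure. The full list behaves in the same way.

\begin{corollary}
Let $F$ be an entry of the tables, and let $\rho\colon Y\to X_F^\circ$ be the
resolution of Theorem~\ref{main}. Then $R^i\rho_*\cO_Y=R^i\rho_*\omega_Y=0$ for $i>0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{facts}~i), the sheaves $R^i\rho_*\cO_Y$ vanish at the generic point
of $L$, and hence at some closed point of $L\cap X_F^\circ$. The \'etale neighbourhoods
used in the proof of Theorem~\ref{main}~iii) show that they vanish at all such points.
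Finally $\omega_Y\cong\cO_Y$, as $\rho$ is crepant.
\end{proof}

\begin{proposition}\label{fpure}
Let $F$ be an entry of the tables.
\begin{itemize}
\item[i)] The ring $\cO_F$ is $F$-pure if and only if its general section has type
$E_7^3$ or $D_N^{\lfloor N/2\rfloor-1}$.
\item[ii)] The ring $\cO_F$ is not $F$-rational.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\p=(x,y,z)$. Every monomial in the tables other than $xyz$ lies in $\p^{[2]}$.
By Fedder's criterion \cite{Fedder}, $\cO_F$ is $F$-pure exactly when $xyz$ occurs.
This is i). Moreover $\p F\subset\p^{[2]}$. Taking Frobenius powers and using
induction, we get $\p F^{q-1}\subset\p^{[q]}$ for every power $q$ of $2$. By
Glassbrenner's criterion \cite{Glassbrenner}, $\cO_F$ is not strongly $F$-regular.
As it is Gorenstein, it is not $F$-rational.
\end{proof}

\begin{remark}
The proof of ii) also applies to Artin's polynomials of types $D$ and $E$. Hence an
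$F$-rational canonical variety in characteristic $2$ has only classical singularities
of type $A_n$ outside a subset of codimension three. This agrees with the description
of strongly $F$-regular surface singularities in \cite{KS}.
\end{remark}

\end{document}
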